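# Odd length is unimodal in large rank, but not on $S_{12}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti and Carnevale conjectured that the distribution of the odd length on $S_n$ is unimodal for every $n\ge5$. We show that the conjecture fails for $n=12$ and holds for all sufficiently large $n$. More generally, the odd length is strictly unimodal for all but finitely many irreducible root systems. The main tool is a partition of the group into pieces whose generating functions are products of $q$-integers.

## 1. Introduction

Let $\Phi$ be a reduced crystallographic root system with Weyl group $W$, and let $R$ be the set of positive roots of odd height. The *odd length* of $w\in W$ is
$$L(w)=\#\{\alpha\in R: w\alpha<0\}.$$
On $S_n$ it counts the pairs $i<j$ of opposite parity with $w(i)>w(j)$. Write
$$\sum_{w\in W}q^{L(w)}=\sum_k c_kq^k,\qquad \mu=|R|/2 .$$
Then $c_k=c_{2\mu-k}$. For $W=S_n$ we denote this polynomial by $L_n(q)$.

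The statistic was introduced by Klopsch and Voll [KV] in type $A$, by Stasinski and Voll [SV] in type $B$, and by Brenti and Carnevale [BC1] in general. Its *signed* generating function factors explicitly [BC1, St].

The distribution itself is much less understood, and no product formula for it is known. Brenti and Sentinelli [BS] defined an odd major index on $S_n$ whose generating function factors and is unimodal. They name equidistribution with $L$ as the most desirable property of such an index, and show that no weighted sum of descents has this property on $S_5$. The main conjecture about the distribution of $L$ is the following. It also appears in Brenti's list of open problems [Br, §2].

**Conjecture** (Brenti–Carnevale [BC2]). *For every $n\ge5$, the polynomial $L_n(q)$ is unimodal.*

The restriction excludes $L_4=1+8q+6q^2+8q^3+q^4$. The best previous result I know of is the verification for $n\le11$ reported in [Br]. Central limit theorems for inversion statistics follow from dependency graphs, as in [MS], but they do not compare adjacent coefficients.

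We prove the following.

**Theorem A.** *There is $n_0$ such that, for every irreducible root system of rank at least $n_0$,*
$$c_0<c_1<\dots<c_{\lfloor\mu\rfloor}.$$
*In particular, the conjecture holds for all sufficiently large $n$, and so do its analogues in types $B$, $C$ and $D$.*

**Theorem B.** *The conjecture is false for $n=12$. The three central coefficients of $L_{12}(q)$ are*
$$c_{17}=46\,229\,504,\qquad c_{18}=45\,695\,886,\qquad c_{19}=46\,229\,504 .$$

On a positive proportion of the range we also obtain an asymptotic formula and strict log-concavity. Put $K(t)=\log\mathbb E\,e^{t(L-\mu)}$, where the expectation is over a uniform element of $W$.

**Theorem C.** *There is $\kappa>0$ such that the following holds in types $A_{n-1},B_n,C_n,D_n$ as $n\to\infty$, uniformly over integers $k$ with $|k-\mu|\le\kappa n^2$. If $t$ is the real solution of $K'(t)=k-\mu$, then*
$$\frac{c_k}{|W|}\sim\frac{e^{K(t)-t(k-\mu)}}{\sqrt{2\pi K''(t)}},\qquad 1-\frac{c_{k-1}c_{k+1}}{c_k^2}\sim\frac1{K''(t)} .$$

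I have not computed $n_0$, so these results do not decide whether $4$ and $12$ are the only exceptions in type $A$.

**Outline.** In §3 we partition the group into *boxes*, on each of which $L$ is a sum of independent uniform variables. In §4 we show that, within every set $\{L\le k\}$, the boxes with few summands are negligible. In §5 we show that a first failure of monotonicity far from the centre would force too many elements to have much smaller odd length, contradicting an isoperimetric inequality. Section 6 treats the centre by Fourier analysis. Section 7 proves Theorem B and is independent of the rest.

## 2. Coordinates

It suffices to treat the classical types. Take the simple roots $e_{i+1}-e_i$ $(1\le i<n)$, together with $e_1$, $2e_1$ or $e_1+e_2$ in type $B$, $C$ or $D$ respectively. With $i<j$ and congruences modulo $2$, the set $R$ is as follows (see [BC1]).

| Type | $R$ |
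|---|---|
| $A_{n-1}$ | $e_j-e_i$ for $i\not\equiv j$ |
| $B_n$ | $e_j\pm e_i$ for $i\not\equiv j$, and $e_i$ for all odd $i\le n$ |
| $C_n$ | $e_j+(-1)^{i+j}e_i$, and $2e_i$ for all $i\le n$ |
| $D_n$ | $e_j\pm e_i$ for $i\not\equiv j$ |

Thus $|R|\le n^2$, and each coordinate occurs in at most $2n$ roots of $R$. For $x\in\mathbb R^n$ put
$$L(x)=\#\{\alpha\in R:\langle\alpha,x\rangle<0\}.$$
Changing one coordinate of $x$ changes $L(x)$ by at most $2n$.

If $x$ is uniform in the cube $[-1,1]^n$, its Weyl chamber is uniform, so $L(x)$ has the distribution of the odd length. The same holds for a uniform element of
$$\Omega=\{(\varepsilon_1\tau_1,\dots,\varepsilon_n\tau_n):\tau\in S_n\},$$
where $\varepsilon=(1,\dots,1)$ in type $A$ and $\varepsilon$ ranges over $\{\pm1\}^n$ in the other types.

In §§2–6, $c_k$ counts elements of $\Omega$. In type $D$ this doubles every coefficient, which is harmless. For real $k$ we write $c_{\le k}=\#\{w\in\Omega:L(w)\le k\}$.

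Fix $\gamma\in(0,1/4]$. Throughout §§2–5, $n$ is sufficiently large in terms of $\gamma$.

We first bound the growth of $c_{\le k}$ from below and from above.

**Lemma 1.** *If $k\le\mu-3\gamma n^2$ and $p\ge0$ is an integer, then $c_{\le k-2np}\le e^{-\gamma^2p}\,c_{\le k}$.*

*Proof.* Work in the cube and put $F(j)=\mathbb P(L\le j)$. For $j\le k$, the bounded differences inequality [McD] gives
$$F(j)\le\exp\Big(-\frac{2(3\gamma n^2)^2}{n(2n)^2}\Big)\le e^{-\gamma^2n}.$$

The Loomis–Whitney inequality [LW] says that the $(n-1)$st power of the volume of a set in $\mathbb R^n$ is at most the product of the volumes of its projections to the $n$ coordinate hyperplanes. Inside the cube, the cylinder over any such projection of $\{L\le j\}$ lies in $\{L\le j+2n\}$. Hence $F(j)^{n-1}\le F(j+2n)^n$, and so
$$F(j)\le F(j)^{1/n}F(j+2n)\le e^{-\gamma^2}F(j+2n).$$
Iterating proves the lemma. ∎

**Lemma 2.** *If $k\ge n^{3/2}$, then $c_{\le k+\sqrt n}\le4n^3c_{\le k}$.*

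*Proof.* Let $w\in\Omega$ with $L(w)\le k+\sqrt n$. Some coordinate occurs in at least $L(w)/n$ of the roots counted by $L(w)$. Delete that coordinate and an adjacent one. Relabel the remaining absolute values by $1,\dots,n-2$ in increasing order, keep their signs, and append the entries $n-1,n$. Call the result $w'$.

The surviving positions keep their order and parity. Every root of $R$ involving an appended coordinate is positive on $w'$. Therefore
$$L(w')\le(1-1/n)(k+\sqrt n)\le k.$$
We recover $w$ from $w'$, the position of the deleted pair, and the two deleted entries. So the map is at most $n(2n)^2$-to-one. ∎

Next we put the four types in a common form. Given $\varepsilon$, colour each index $i\in[n]$ by
$$\chi_i=(-1)^i\ \text{ in types }A,B,D,\qquad \chi_i=(-1)^i\varepsilon_i\ \text{ in type }C.$$
For each pair $i<j$ with $\chi_i\ne\chi_j$, exactly one root of $R$ evaluates to $\varepsilon_j(\tau_j-\tau_i)$. Each remaining root evaluates to an expression $\varepsilon_j(\tau_j+\tau_i)$, $\varepsilon_j\tau_j$ or $2\varepsilon_j\tau_j$, whose sign does not depend on $\tau$. Thus
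$$L=L_0(\varepsilon)+\#\{i<j:\ \chi_i\ne\chi_j,\ \varepsilon_j(\tau_j-\tau_i)<0\},\tag{1}$$
where $L_0(\varepsilon)\ge0$ counts the remaining roots that are negative.

Let $\nu$ be the number of negative signs in $\varepsilon$. In types $B$ and $D$ we have $L_0\ge\sum_{\varepsilon_j=-1}\lfloor j/2\rfloor\ge\nu(\nu-1)/4$. In type $C$ we have $L_0=\#\{i\le j:\chi_i=\chi_j,\ \varepsilon_j=-1\}\ge\nu^2/4$. So in all types
$$\nu\le2\sqrt L+1.\tag{2}$$

Call $\varepsilon$, and any element of $\Omega$ with these signs, *balanced* if each colour occurs at least $\gamma n$ times. Unbalanced elements exist only in type $C$. There a constant colouring has alternating signs, and $L=\sum_{\varepsilon_j=-1}j\ge\mu-n$. An unbalanced element is fewer than $\gamma n$ sign changes away from such an element. Hence
$$w\text{ unbalanced}\ \Longrightarrow\ L(w)\ge\mu-n-2\gamma n^2>\mu-3\gamma n^2.\tag{3}$$

## 3. Boxes

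Put $\rho=\lfloor\gamma n/3\rfloor$ and fix a balanced $\varepsilon$. Read the indices $n,n-1,\dots$ until one colour has appeared $\rho$ times. Let $P\subset[n]$ be that colour class, and let $I\subset P$ consist of the $\rho$ indices of that colour just read. Let $N$ be the other colour class and put $r=|N|\ge3\rho$. For each $i\in I$, fewer than $\rho$ elements of $N$ exceed $i$.

A permutation $\tau$ determines a linear order $v$ on $N$ and a *gap function*
$$g:P\to\{0,\dots,r\},\qquad g_i=\#\{j\in N:\tau_j<\tau_i\}.$$
Let $V_h$ be the set of the $h$ lowest elements of $N$ in the order $v$. For $i\in P$ define
$$T_i=\{j\in N:j<i,\ \varepsilon_i=1\}\cup\{j\in N:j>i,\ \varepsilon_j=-1\},\qquad f_i(h)=|V_h\,\triangle\,T_i|.$$
The pair $\{i,j\}$, with $j\in N$, is counted in (1) exactly when $j\in V_{g_i}\triangle T_i$. So
$$L=L_0(\varepsilon)+\sum_{i\in P}f_i(g_i),\tag{4}$$
where each $f_i$ depends only on $(\varepsilon,v)$. Clearly
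$$|f_i(h+1)-f_i(h)|=1,\qquad f_i(h)\ge\big|h-|T_i|\big|.\tag{5}$$

The image $J_i$ of $f_i$ is therefore an interval of integers. For $i\in I$ we have $|T_i|<\rho$ or $|T_i|>r-\rho$. This gives $|f_i(r)-f_i(0)|=\big|r-2|T_i|\big|\ge\rho$, and so
$$\rho\le|J_i|\le n\qquad(i\in I).\tag{6}$$
For each $y\in J_i$, call the least $h$ with $f_i(h)=y$ the *canonical gap of $i$ with value $y$*.

The number of $\tau$ with given $(v,g)$ is $\prod_h|g^{-1}(h)|!$. This is also the number of permutations $\pi$ of $P$ with $g\circ\pi=g$. Fix a bijection between these two sets for each $(\varepsilon,v,g)$. The balanced elements of $\Omega$ are then identified with the tuples
$$(\varepsilon,v,g,\pi),\qquad g\text{ constant on the cycles of }\pi,$$
and $L$ is given by (4).

An index $i$ is *free* in such a tuple if $i\in I$, $\pi(i)=i$, and $g_i$ is a canonical gap of $i$. The *dimension* of the tuple is its number of free indices.

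Moving a free index to another of its canonical gaps gives a valid tuple with the same free indices. These moves partition the balanced elements into classes, which we call *boxes*. On a box, the values $f_i(g_i)$ of the free indices range independently over the intervals $J_i$. Hence, for some integer $a$ depending on the box $B$,
$$\sum_{w\in B}q^{L(w)}=q^{a}\prod_{i\text{ free}}\big(1+q+\dots+q^{|J_i|-1}\big).\tag{7}$$

Put $m=\lfloor n^{1/5}\rfloor$. A box and its elements are *thin* if the dimension is at most $m$, and *thick* otherwise.

## 4. Thin boxes are rare in every sublevel set

**Proposition 3.** *For every $k$, the number of thin elements with $L\le k$ is at most $4n^32^{-m}c_{\le k}$.*

*Proof.* We use a switching argument. Let $M_d(k)$ count the balanced elements with $L\le k$ and dimension at most $d$. Throughout, $d\le3m$.

Given a tuple, a non-free index $i\in I$, and a value $y\in J_i$, we *release $i$ at $y$* as follows. Remove $i$ from its cycle of $\pi$, make it a fixed point, and move it to its canonical gap with value $y$. Then $i$ is free. The only other index that can become free is the partner of $i$ in a $2$-cycle. So the dimension rises by at most $2$.

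Suppose we know the resulting tuple and the index $i$. This determines $y$. To recover the original tuple it suffices to know one of the following:

* the old gap of $i$, if $i$ was a fixed point;
* the old predecessor $\pi^{-1}(i)$ otherwise, since $i$ was in the same gap as its predecessor.

There are at most $(r+1)+(|P|-1)=n$ possibilities.

*Case 1: $k\ge n^{3/2}$.* Put $u=\lfloor n^{1/4}\rfloor\le\rho$. Release any non-free $i\in I$ at any of the $u$ smallest values in $J_i$. This raises $L$ by at most $u$. Double counting gives, for every $k'$,
$$(\rho-d)\,u\,M_d(k')\le(d+2)\,n\,M_{d+2}(k'+u).$$
Since $m=o(u)$, it follows that $M_d(k')\le\frac12M_{d+2}(k'+u)$. Apply this $m$ times, starting at $d=m$. As $mu\le\sqrt n$, Lemma 2 gives
$$M_m(k)\le2^{-m}c_{\le k+\sqrt n}\le4n^32^{-m}c_{\le k}.$$

*Case 2: $k<n^{3/2}$.* Put $\lambda=n^{3/4}$, and call $i\in P$ *cheap* if $f_i(g_i)\le\lambda$. By (4), a tuple with $L\le k$ has at most $\lambda$ indices that are not cheap. Release a cheap non-free $i\in I$ at its current value $f_i(g_i)$. This preserves $L$, and there are at least $\rho-d-\lambda$ choices of $i$.

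We claim that, given the resulting tuple and $i$, there are only $O(\lambda)$ possible original tuples. By (5), the old gap of $i$ is within $\lambda$ of $|T_i|$, which leaves at most $2\lambda+1$ gaps. A predecessor $j$ still lies in that gap. Either $j$ is one of at most $\lambda$ indices that are not cheap, or (5) gives
$$\big||T_j|-|T_i|\big|\le2\lambda.\tag{8}$$
By (2), there are $O(\lambda)$ negative signs. So $N$ differs from a parity class in $O(\lambda)$ places, and $|T_j|=j/2+O(\lambda)$ whenever $\varepsilon_j=1$. Thus only $O(\lambda)$ indices $j$ satisfy (8). This proves the claim.

Double counting now gives
$$(\rho-d-\lambda)\,M_d(k)\le O(m\lambda)\,M_{d+2}(k).$$
Since $m\lambda\le n^{19/20}$, we get $M_d(k)\le\frac12M_{d+2}(k)$. Hence $M_m(k)\le2^{-m}c_{\le k}$. ∎

## 5. Monotonicity away from the centre

Put $s_0=\rho\sqrt m/4$. For a box $B$, let $b_j$ be the number of its elements with $L=j$. Say that $B$ *rises at $k$* if $b_{k+1}\ge(1+n^{-3})b_k$.

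**Lemma 4.** *There is an absolute constant $\eta>0$ such that, if a thick box $B$ does not rise at $k$, then at least $\eta|B|$ of its elements have $L\le k-s_0$.*

*Proof.* Let $M$ and $s$ be the mean and standard deviation of $L$ on $B$. By (6) and (7),
$$s^2\ge m(\rho^2-1)/12\ge s_0^2.$$
By (7), the sequence $(b_j)$ is symmetric about $M$ and log-concave with no internal zeros, because convolution preserves these properties. Let $b^*$ be its maximum. Since $B$ does not rise at $k$, we have $b_k>0$.

We first show that $k\ge M-7s$. We may assume $k<M$. Log-concavity gives
$$b^*\le(1+n^{-3})^{n^2}b_k\le2b_k.$$
So $b_j\ge b^*/2$ for $k\le j\le2M-k$, and therefore $|B|\ge(M-k)b^*$. On the other hand, Chebyshev's inequality gives $\frac34|B|\le(4s+1)b^*\le5sb^*$. Thus $M-k\le7s$.

On $B$, the variable $L-M$ is a sum of independent centred variables, each bounded by $n$. By the Berry–Esseen theorem, the proportion of $B$ with $L\le M-8s$ is $\mathbb P(Z\le-8)+O(n/s)$, where $Z$ is standard normal. We have $n/s\le n/s_0\to0$ and $M-8s\le k-s_0$. So $\eta=\frac12\mathbb P(Z\le-8)$ works. ∎

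**Proposition 5.** *For fixed $\gamma\in(0,1/4]$ and all large $n$, we have $c_k<c_{k+1}$ whenever $0\le k\le\mu-3\gamma n^2$.*

*Proof.* Suppose not, and let $k$ be the least counterexample. Then $0<c_0<\dots<c_k$, so
$$c_{\le k}\le n^2c_k.$$
By (3), every element with $L=k$ lies in a box.

By Proposition 3, at most $4n^52^{-m}c_k$ of these elements lie in thin boxes.

By Lemmas 4 and 1, the total size of the thick boxes that do not rise at $k$ is at most
$$\eta^{-1}c_{\le k-s_0}\le\eta^{-1}e^{-\gamma^2\lfloor s_0/(2n)\rfloor}\,n^2c_k .$$

Since $m$ has order $n^{1/5}$ and $s_0/n$ has order $n^{1/10}$, each of these two bounds is at most $n^{-4}c_k$. All other elements with $L=k$ lie in boxes that rise at $k$. Summing over those boxes gives
$$c_{k+1}\ge(1+n^{-3})(1-2n^{-4})\,c_k>c_k,$$
a contradiction. ∎

## 6. The centre, and the proofs of Theorems A and C

We use exponential tilting and Fourier inversion, in the spirit of Odlyzko and Richmond [OR]. Cumulants control the small frequencies, and boxes control the others. All implied constants in this section are absolute.

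### Cumulants

Work in the cube and put
$$X=L-\mu=-\tfrac12\sum_{\alpha\in R}\operatorname{sgn}\langle\alpha,x\rangle .$$
If $\alpha$ has two nonzero coordinates, then $\mathbb E[x_i\operatorname{sgn}\langle\alpha,x\rangle]=\alpha_i/3$. Hence
$$\mathbb E[x_iX]=-\tfrac16\sum_{\alpha\in R}\alpha_i+O(1).$$
The sum equals $i-n/2+O(1)$ in type $A$ and $i+O(1)$ in the other types. The functions $\sqrt3\,x_i$ are orthonormal, so Bessel's inequality gives
$$K''(0)=\operatorname{Var}X\ge an^3$$
for an absolute constant $a>0$ and all large $n$.

A *dependency graph* for a family of random variables is a graph on the family such that any two disjoint subfamilies with no edge between them are independent. We use the following theorem of Féray, Méliot and Nikeghbali [FMN, Chapter 9].

> Suppose that $A$ random variables, each bounded by $1$ in absolute value, have a dependency graph with all degrees less than $D$. Then the $j$th cumulant of their sum has absolute value at most $2^{j-1}j^{j-2}AD^{j-1}$.

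Apply this to the indicators of $\langle\alpha,x\rangle<0$, joining two roots when they share a coordinate. Here $A\le n^2$ and $D=4n$. Since $j^j\le e^jj!$, the $j$th cumulant of $X$ has absolute value at most $j!\,n(22n)^j$.

Thus $K$ extends analytically to $|z|<1/(22n)$, and $e^{K(z)}=\mathbb Ee^{zX}$ there. On $|z|\le1/(44n)$ we have $K''=O(n^3)$ and $K'''=O(n^4)$. We can therefore fix $\beta\in(0,1/100)$ such that
$$\operatorname{Re}K''(z)\ge an^3/2\qquad\text{for }|z|\le2\beta/n.\tag{9}$$

Set $\kappa=a\beta/2$, and let $|k-\mu|\le\kappa n^2$. By symmetry we may assume $k\le\mu$. Since $K'(0)=0$, (9) shows that the solution of $K'(t)=k-\mu$ lies in $[-\beta/n,0]$.

Let $\mathbb P_t$ be the probability measure on $\Omega$ proportional to $e^{tL}$. Put
$$\sigma^2=K''(t),\qquad \varphi(\theta)=\mathbb E_t\,e^{\mathrm i\theta(L-k)} .$$
Then $\sigma^2$ has order $n^3$. All estimates below are uniform in $k$.

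### Small frequencies

For $|\theta|\le\beta/n$, Taylor's formula gives
$$\varphi(\theta)=\exp\Big(-\theta^2\int_0^1(1-s)K''(t+\mathrm is\theta)\,ds\Big).$$
In this range, therefore,
$$|\varphi(\theta)|\le e^{-an^3\theta^2/4},\qquad \varphi(\theta)=\exp\big(-\sigma^2\theta^2/2+O(n^4|\theta|^3)\big).\tag{10}$$

### Large frequencies

Let $\beta/n\le|\theta|\le\pi$, and use the boxes defined with $\gamma=1/4$.

By Hoeffding's inequality, the unbalanced elements have uniform probability at most $2e^{-n/8}$. Since $\mathbb Ee^{tX}\ge1$, the density of $\mathbb P_t$ with respect to the uniform measure is at most $e^{|t|n^2}\le e^{n/100}$. So their $\mathbb P_t$-probability is at most $2e^{-n/10}$.

Since $t\le0$, the function $e^{tL}$ is a nonnegative linear combination of the indicators of the sets $\{L\le j\}$. By Proposition 3, the thin elements have $\mathbb P_t$-probability at most $4n^32^{-m}$.

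Now condition $\mathbb P_t$ on a thick box. By (7), $L$ becomes a constant plus a sum of more than $m$ independent variables. Each is supported on an interval of $\ell$ integers, with $n/13\le\ell\le n$. As $e^{|t|n}\le2$, it gives mass at least $1/(2\ell)$ to each point of that interval. Its characteristic function therefore has modulus at most
$$\frac12+\frac12\cdot\frac{|\sin(\ell\theta/2)|}{\ell\,|\sin(\theta/2)|}.$$
If $\ell|\theta|\ge2\pi$, the last fraction is at most $\pi/(\ell|\theta|)\le1/2$. Otherwise it equals $(1+o(1))\sin y/y$, where $y=\ell|\theta|/2\in[\beta/26,\pi]$. In both cases the modulus is at most $1-\delta$ for an absolute constant $\delta>0$.

Combining the three contributions,
$$|\varphi(\theta)|\le2e^{-n/10}+4n^32^{-m}+(1-\delta)^m\qquad(\beta/n\le|\theta|\le\pi).\tag{11}$$
This tends to zero faster than any power of $n$.

### Proof of Theorem C

Let $p_j=\mathbb P_t(L=k+j)$. Fourier inversion gives
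$$p_0=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\theta)\,d\theta$$
and, after symmetrizing in $\theta$ and $\theta'$,
$$p_0^2-p_{-1}p_1=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\varphi(\theta)\varphi(\theta')\big(1-\cos(\theta-\theta')\big)\,d\theta\,d\theta'.$$

By (11), restricting these integrals to $|\theta|,|\theta'|\le\beta/n$ causes an error smaller than any power of $1/n$. Substitute $\theta=y/\sigma$ and $\theta'=y'/\sigma$. By (10), $\varphi(y/\sigma)$ tends to $e^{-y^2/2}$ and is dominated by a fixed Gaussian on the restricted range. Also, $\sigma^2\big(1-\cos((y-y')/\sigma)\big)$ tends to $(y-y')^2/2$ and is bounded by it. Dominated convergence gives
$$\sigma p_0\to\frac1{\sqrt{2\pi}},$$
$$\sigma^4(p_0^2-p_{-1}p_1)\to\frac1{4\pi^2}\iint_{\mathbb R^2} e^{-(y^2+y'^2)/2}\,\frac{(y-y')^2}{2}\,dy\,dy'=\frac1{2\pi}.$$
Finally,
$$\frac{c_k}{|\Omega|}=e^{K(t)-t(k-\mu)}p_0,\qquad \frac{c_{k-1}c_{k+1}}{c_k^2}=\frac{p_{-1}p_1}{p_0^2}.$$
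Both assertions follow. ∎

### Proof of Theorem A

By Theorem C, for large $n$ the coefficients in the window $|k-\mu|\le\kappa n^2$ are positive, and their successive ratios $r_k=c_{k+1}/c_k$ strictly decrease.

Let $\mu-\kappa n^2\le k\le\mu-1$, and put $k'=2\mu-k-1>k$. Symmetry gives $r_{k'}=1/r_k$. Since $r_k>r_{k'}$, we obtain $r_k>1$.

Proposition 5 with $\gamma=\min(1/4,\kappa/3)$ covers all smaller $k\ge0$. ∎

## 7. The counterexample

The proof of Theorem B is an exact finite calculation, which we reduce to words of length six.

For a word $u=u_1\cdots u_\ell$ in the letters $a,b$, put
$$G_u(q)=\sum_{w\in S_\ell}q^{\#\{i<j\,:\,u_i\ne u_j,\ w(i)>w(j)\}}.$$
Then $L_{12}=G_{(ab)^6}$. Choosing the position of the largest value gives
$$G_u=\sum_{i=1}^{\ell}q^{\#\{j>i\,:\,u_j\ne u_i\}}\,G_{u\setminus i},\qquad G_\emptyset=1,\tag{12}$$
where $u\setminus i$ is $u$ with its $i$th letter deleted.

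The polynomial $G_u$ is palindromic, and its degree is the number of $a$'s times the number of $b$'s. It is unchanged by reversing $u$ or by exchanging $a$ and $b$. Under these two operations the words of length six fall into $20$ classes. Write $\widehat G_u=q^{-(\deg G_u)/2}G_u$.

For $w\in S_{12}$ we have
$$L(w)-18=\tfrac12\sum_{i<j,\ i\not\equiv j}\operatorname{sgn}\big(w(i)-w(j)\big).$$
Let $S$ be the set of positions of the six largest values. If exactly one of $i,j$ lies in $S$, the sign equals $\mathbf 1_S(i)-\mathbf 1_S(j)$. This expression vanishes on all other pairs. So the pairs separated by $S$ contribute $h(S)=\sum_{i\in S}h_i$, where
$$(h_1,\dots,h_{12})=(3,2,2,1,1,0,0,-1,-1,-2,-2,-3).$$
Note that $h(S^c)=-h(S)$. Writing $u(S)$ for the subword of $(ab)^6$ on $S$, we obtain
$$q^{-18}L_{12}(q)=\sum_{\{S,S^c\}}\big(q^{h(S)}+q^{-h(S)}\big)\,\widehat G_{u(S)}\widehat G_{u(S^c)}.\tag{13}$$
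The sum runs over the $462$ unordered splits of $[12]$ into two sets of size six.

Suppose a split has $|h(S)|=h$ and $\widehat G_{u(S)}\widehat G_{u(S^c)}=\sum_jp_jq^j$. Its contribution to $c_{17}-c_{18}$ is
$$p_{h-1}-2p_h+p_{h+1}.\tag{14}$$

The table below records all the data in (13).

* The third column lists the coefficients of $G_u$ from the constant term up to the middle, computed from (12).
* The fourth column lists each split once, in the row of the earlier of its two classes. It gives the other class and the multiset of values $|h(S)|$, with exponents as multiplicities. For instance, "Q2: 0² 2²" in row Q1 means that four splits have classes Q1 and Q2, two with $h=0$ and two with $h=2$.
* The last column is the sum of (14) over the splits in that row.

| Class | $u$ | $G_u$ | Splits | Sum |
|---|---|---|---|---:|
| Z | aaaaaa | 720 | Z: 3 | 0 |
| E1 | aaaaab | 120, 120, 120 | E1: 2² 3; E2: 1² 2² 3²; E3: 0² 1² | −57600 |
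| E2 | aaaaba | 24, 168, 168 | E2: 1 2² 4² 7; E3: 0² 1² 3² 5² 6² | −7488 |
| E3 | aaabaa | 12, 84, 264 | E3: 1 2² 3 4² 5 | 75168 |
| Q1 | aaaabb | 48, 48, 96, 96, 144 | Q1: 1²; Q2: 0² 2²; Q3: 3²; Q4: 1²; Q7: 2²; Q9: 3² | 47616 |
| Q2 | aaabab | 6, 72, 78, 144, 120 | Q2: 1⁴ 3² 7; Q3: 0² 2² 4²; Q4: 0² 2⁴ 4² 6²; Q5: 1⁶ 3⁴ 5⁴; Q7: 1⁴ 3⁴ 5⁴; Q8: 0² 2² 4²; Q9: 2² 4² | 304596 |
| Q3 | aaabba | 12, 24, 108, 120, 192 | Q3: 1²; Q4: 5²; Q5: 0² 2² 4²; Q6: 3²; Q7: 2² 6²; Q8: 1² | 89328 |
| Q4 | aabaab | 4, 28, 132, 116, 160 | Q4: 1² 3³ 5; Q5: 0⁴ 2⁸ 4⁴ 6²; Q6: 1²; Q7: 0⁴ 2⁴ 4⁴; Q8: 1⁶ 3⁴; Q9: 1² | 228736 |
| Q5 | aababa | 2, 28, 62, 188, 160 | Q5: 1⁷ 3⁶ 5³ 7² 9; Q6: 0² 2² 4²; Q7: 1⁴ 3⁴ 5² 7²; Q8: 0² 2⁶ 4⁴ 6⁴ 8² | 285120 |
| Q6 | aabbaa | 8, 16, 80, 128, 256 | Q6: 1; Q8: 5² | 11008 |
| Q7 | abaaab | 6, 42, 78, 174, 120 | Q7: 1⁵ 3³; Q8: 0² 2⁴ 4²; Q9: 0² 2² | 109908 |
| Q8 | abaaba | 2, 20, 96, 124, 236 | Q8: 1 3² 5 7 | 34396 |
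| Q9 | baaaab | 24, 48, 72, 96, 240 | Q9: 1 | 10368 |
| H1 | aaabbb | 36, 36, 72, 108, 108 | H1: 0; H2: 1²; H3: 2²; H4: 3² | −35424 |
| H2 | aababb | 4, 52, 68, 104, 132 | H2: 0 2²; H3: 1⁴ 3⁴; H4: 2² 4²; H5: 0² 2² 4²; H6: 1² 3² 5² 6²; H7: 0 | −81832 |
| H3 | aabbab | 4, 24, 84, 104, 144 | H3: 0² 2² 4²; H4: 1⁴ 5²; H5: 1⁶ 3⁴ 5²; H6: 0⁴ 1² 2⁶ 3² 4⁴ 5² 6² 7²; H7: 1² 2² 3² | −165936 |
| H4 | aabbba | 12, 24, 48, 132, 144 | H4: 0² 3; H6: 1⁴ 2² 4²; H7: 2² | −85920 |
| H5 | ababab | 1, 16, 59, 137, 147 | H5: 0² 1³ 2⁴ 3³ 4² 5² 6² 7 9; H6: 0⁴ 1⁸ 2⁶ 3⁶ 4⁶ 5⁴ 6² 7² 8²; H7: 0² 1² 2⁴ 3² 4² 6² | −146170 |
| H6 | ababba | 2, 22, 56, 100, 180 | H6: 0² 1² 2⁴ 3³ 5; H7: 1⁴ 3² 4² | −73648 |
| H7 | abbaab | 4, 12, 60, 128, 156 | H7: 0 5 | −8608 |

For example, in row Q9 we have $(p_0,p_1,p_2)=576\,(160,120,98)$, so (14) equals $576\cdot18=10368$.

Adding the E, Q and H rows gives
$$c_{17}-c_{18}=10\,080+1\,121\,076-597\,538=533\,618>0 .$$
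Since $c_{19}=c_{17}$, the polynomial $L_{12}$ is not unimodal.

Expanding (13) in full gives the following values of $c_0,\dots,c_{18}$:

> 1, 40, 623, 4968, 25579, 102584, 302591, 817040, 1779709, 3727112, 6383306, 10999144, 15876597, 23094400, 28960385, 37367608, 40981666, 46229504, 45695886.

This proves Theorem B. ∎

**Checks.** Extended by symmetry, these coefficients sum to $12!$. Their variance is $47/3$, which agrees with the value $\big(36+4\sum_ih_i^2\big)/12$ obtained from the covariances of the inversion indicators. Their alternating sum is $-10\,368\,000$, which agrees with (15) below. They can also be reproduced without the table by applying (12) to the subwords of $(ab)^6$.

**Why $n=12$.** Let $n=4p$. Modulo $2$, $L(w)$ equals $\binom{2p}{2}$ plus the number of pairs $(i,j)$ with $i$ odd, $j$ even and $w(i)>w(j)$. That number has generating function $(2p)!^2\binom{4p}{2p}_q$. Evaluating at $q=-1$ gives
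$$L_{4p}(-1)=(-1)^p\,(2p)!^2\binom{2p}{p}.\tag{15}$$
The central degree $2p^2$ is even. So when $n\equiv4\pmod 8$, the central coefficient belongs to the less frequent parity class. The first two such values are $n=4$, the known exception, and $n=12$, the first value beyond the range checked before. The relative size of this bias decays exponentially in $n$. This suggests, but does not prove, that there are no further exceptions in type $A$.

## References

[Br] F. Brenti, *Some open problems on Coxeter groups and unimodality*, in Open Problems in Algebraic Combinatorics, Proc. Sympos. Pure Math., Amer. Math. Soc., 2024; arXiv:2410.09897.

[BC1] F. Brenti and A. Carnevale, *Odd length in Weyl groups*, Algebraic Combinatorics 2 (2019), 1125–1147.

[BC2] F. Brenti and A. Carnevale, *Odd length: odd diagrams and descent classes*, Discrete Math. 344 (2021); arXiv:1707.00987.

[BS] F. Brenti and P. Sentinelli, *Odd and even major indices and one-dimensional characters for classical Weyl groups*, arXiv:2008.02383.

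[FMN] V. Féray, P.-L. Méliot and A. Nikeghbali, *Mod-φ Convergence: Normality Zones and Precise Deviations*, Springer, 2016.

[KV] B. Klopsch and C. Voll, *Igusa-type functions associated to finite formed spaces and their functional equations*, Trans. Amer. Math. Soc. 361 (2009), 4405–4436.

[LW] L. H. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949), 961–962.

[McD] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148–188.

[MS] K. Meier and C. Stump, *Central limit theorems for generalized descents and generalized inversions in finite root systems*, arXiv:2202.05580.

[OR] A. M. Odlyzko and L. B. Richmond, *On the unimodality of high convolutions of discrete distributions*, Ann. Probab. 13 (1985), 299–306.

[SV] A. Stasinski and C. Voll, *A new statistic on the hyperoctahedral groups*, Electron. J. Combin. 20 (2013); arXiv:1303.0990.

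[St] J. R. Stembridge, *Sign-twisted Poincaré series and odd inversions in Weyl groups*, Algebraic Combinatorics 2 (2019), 621–644.
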